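\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lema}{Lemma}
\newtheorem{ejem}[lema]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ctr}{\operatorname{ctr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}

\title{On the metric spaces for which bounded cocycles\\ of isometries have invariant sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
Coronel, Navas and Ponce proved that a bounded cocycle of isometries over a minimal system has a continuous invariant section when the fiber is a Hilbert space or a proper CAT(0) space. We characterize the complete separable metric spaces for which this theorem holds. They are those in which every sequence of isometries with bounded ordered products asymptotically fixes a point. Equivalently, they are those in which bounded sets have a measurable, equivariant center. A third criterion requires neither separability of the fiber nor compactness of the base. We deduce that the theorem holds for every complete CAT(0) space, and that it holds for a Banach lattice if and only if the lattice does not contain $c_0$. For proper fibers, the theorem is equivalent to the Bruhat--Tits fixed point property. This equivalence fails for a subspace of codimension two of $\ell^1$.
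\end{small}

\tableofcontents

\section{Introduction}

The theorem of Gottschalk and Hedlund \cite{GH} says that a continuous real function with bounded Birkhoff sums over a compact minimal system is a continuous coboundary. The lemma of Bruhat and Tits \cite{BT} says that a group of isometries of a complete CAT(0) space with a bounded orbit fixes a point. Coronel, Navas and Ponce \cite{CNP} brought the two together. They showed that, over a minimal semigroup action on a compact metric space, a bounded cocycle of isometries of a proper CAT(0) space or of a separable Hilbert space has a continuous invariant section. In the Hilbert case, their proof takes the linear part to be norm-continuous. They indicated that it adapts to separable uniformly convex Banach spaces, and they asked about $L^1$. Renault \cite{Re} extended the Hilbert case to groupoids and Hilbert bundles. Bader, Gelander and Monod \cite{BGM} treated $L^1$, and all L-embedded spaces, when the base is a point.

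These proofs use some form of convexity or compactness in the fiber. Our purpose is to give conditions on the fiber that are necessary as well as sufficient. We fix the terminology and describe four consequences here; the Main Theorem is stated in \S\ref{stat}.

Throughout, $(\HH,d)$ is a complete metric space with a base point $o$, isometries are surjective, and Banach spaces are real. Let $G$ be a group of isometries of $\HH$. Let a semigroup $\Gamma$ act by continuous maps on a nonempty topological space $X$, and assume that the action is {\em minimal}, meaning that all orbits are dense. A {\em cocycle} is a map $I\colon\Gamma\times X\to G$ such that
$$I(fh,x)=I(f,hx)\,I(h,x)$$
and such that $x\mapsto I(f,x)v$ is continuous for each $f\in\Gamma$ and $v\in\HH$. It defines a skew action $f(x,v)=(fx,I(f,x)v)$ by continuous maps of $X\times\HH$. An {\em invariant section} is a map $\varphi\colon X\to\HH$ with $\varphi(fx)=I(f,x)\varphi(x)$ for all $f$ and $x$. We call $I$ {\em bounded} if the set
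$$\{I(f,x_0)v_0 : f\in\Gamma,\ fx_0\in U\}$$
is bounded for some $(x_0,v_0)\in X\times\HH$ and some nonempty open $U\subset X$. For compact $X$, Lemma \ref{ext}(a) below shows that one can take $U=X$, which is the hypothesis of \cite{CNP}.

We say that $(\HH,G)$ has {\em property} (GH) if every bounded cocycle with values in $G$, over any minimal action, has a continuous invariant section. If $G$ is the full isometry group, we say that $\HH$ has (GH).

\head{A characterization of the fibers.}
A sequence of isometries $(g_n)$ has {\em bounded products} if
$$\sup\big\{d(g_{i_1}g_{i_2}\cdots g_{i_k}o,\,o) : k\geq1,\ i_1<i_2<\dots<i_k\big\}<\infty .$$
For separable $\HH$, a {\em center map} is a map $\ctr$ from the nonempty bounded subsets of $\HH$ to $\HH$ with the following two properties. It is equivariant: $\ctr(gB)=g\ctr(B)$ for all $g\in G$. It is measurable: the map $(v_n)\mapsto\ctr\{v_n:n\in\N\}$, defined on bounded sequences, is measurable for the $\sigma$-algebra generated by the analytic subsets of $\HH^\N$.

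\head{Theorem A} {\em Let $\HH$ be a complete separable metric space and $G$ a group of isometries of $\HH$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] Every bounded cocycle with values in $G$, over a minimal semigroup action on a compact metric space, has a continuous invariant section.
\item[\rm(b)] For every sequence $(g_n)$ in $G$ with bounded products, there is $v\in\HH$ with $g_nv\to v$.
\item[\rm(c)] There is a center map.
\end{enumerate}}

The strategy of \cite{CNP} starts from the Chebyshev center. Theorem A shows that any measurable notion of center is enough, and that one exists whenever the conclusion holds.

Condition (b) combines two familiar conditions. If $(g_n)$ lists each element of a countable group infinitely often, it is the Bruhat--Tits property for that group. If $G$ is the group of translations of a Banach space, it is the Bessaga--Pe\l czy\'nski criterion for not containing $c_0$ \cite{BP}. Thus the equivalence of (a) and (b) is a nonlinear, noncommutative counterpart of the theorems of Kadets \cite{Ka} and Basit \cite{Ba} on bounded primitives of almost periodic functions. (See \cite{Fa} for an operator version of those.)

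\head{Nonpositive curvature without local compactness.}
The next statement contains both cases of the theorem of \cite{CNP}. It also covers real trees, non-locally finite Euclidean buildings and infinite-dimensional hyperbolic spaces, provided they are complete.

\head{Theorem B} {\em Every complete {\rm CAT(0)} space, separable or not, has {\rm(GH)}.}

\head{Banach fibers.}
A Banach space $E$ is a {\em u-summand} in its bidual if there is a linear projection $P$ of $E^{**}$ onto $E$ with $\|Id-2P\|=1$; see \cite{GKS}. Reflexive spaces and L-embedded spaces are the simplest examples.

\head{Theorem C} {\em {\rm(1)} Every separable Banach space that is a u-summand in its bidual has {\rm(GH)}.

\noindent{\rm(2)} A Banach lattice, separable or not, has {\rm(GH)} if and only if it has no subspace isomorphic to $c_0$.}

\bigskip

The isometries in (2) are not required to respect the order. The statement applies to $L^1$, to the mixed spaces $L^p(L^q)$ with $1\leq p,q<\infty$, and to the Lorentz spaces $L^{p,1}$ with $1<p<\infty$. When $c_0$ is present, (GH) fails over every irrational rotation.

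\head{Fixed points versus invariant sections.}
Say that $\HH$ has the {\em Bruhat--Tits property} if every group of isometries with a bounded orbit fixes a point. This follows from (GH) by taking $X$ to be a point. One might expect the converse to hold, at least for Banach spaces not containing $c_0$.

\head{Theorem D} {\em {\rm(1)} A proper metric space has {\rm(GH)} if and only if it has the Bruhat--Tits property.

\noindent{\rm(2)} There is a closed subspace of codimension two of $\ell^1$ that has the Bruhat--Tits property, but for which {\rm(GH)} fails over an irrational rotation.}

\section{The Main Theorem and the proofs of Theorems A, B and C}\label{stat}

Let $\K$ be the space of Kat\v etov functions on $\HH$ (see \cite{Kat}), that is, of functions $r\colon\HH\to\R$ with
$$|r(u)-r(v)|\leq d(u,v)\leq r(u)+r(v)\qquad\mbox{for all }u,v\in\HH .$$
We give $\K$ the topology of pointwise convergence. The sets $\K_C:=\{r: r(o)\leq C\}$ are compact by Tychonoff's theorem. If $\HH$ has a countable dense subset $Q$, restriction identifies $\K$ with a closed subset of $\R^Q$, so $\K$ is Polish. Each nonempty bounded set $B\subset\HH$ gives an element of $\K$, namely
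$$r_B(v):=\sup_{w\in B}d(v,w).$$
The group $G$ acts on $\K$ by the homeomorphisms $gr:=r\circ g^{-1}$. We have $gr_B=r_{gB}$ and
\begin{equation}\label{coerc}
d(go,o)=d(o,g^{-1}o)\leq r(o)+(gr)(o).
\end{equation}
We call $v\in\HH$ an {\em anchor} of $r\in\K$ if $gv\to v$ as $gr\to r$. This means that for each $\eps>0$ there is a neighborhood $W$ of $r$ such that $d(gv,v)\leq\eps$ for all $g\in G$ with $gr\in W$. Limits ``as $fx_0\to x_0$'' are understood in the same way.

Finally, let $\Omega:=(\Z/2\Z)^\N$, and let $\Lambda\subset\Omega$ be the subgroup of finitely supported sequences. It acts minimally on $\Omega$ by addition.

\head{Main Theorem} {\em For a complete metric space $\HH$ and a group $G$ of isometries of $\HH$, consider the following conditions.
\begin{enumerate}
\item[\rm(i)] The pair $(\HH,G)$ has {\rm(GH)}.
\item[\rm(ii)] Every Kat\v etov function on $\HH$ has an anchor.
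\item[\rm(iii)] Every bounded cocycle $\Lambda\times\Omega\to G$ that is locally constant in the second variable has a continuous invariant section.
\item[\rm(iv)] For every sequence $(g_n)$ in $G$ with bounded products, there is $v\in\HH$ with $g_nv\to v$.
\end{enumerate}
Then {\rm(i)} $\Leftrightarrow$ {\rm(ii)} $\Rightarrow$ {\rm(iii)} $\Rightarrow$ {\rm(iv)}. If $\HH$ is separable, all four conditions are equivalent, and they are also equivalent to:
\begin{enumerate}
\item[\rm(v)] There is a center map.
\end{enumerate}}

For separable fibers, one equicontinuous action of one abelian group therefore decides the question for all minimal actions of all semigroups. The Appendix shows that this is false without separability.

The proof, given in \S\ref{proof}, rests on four lemmas. We state them now because Theorem C uses them too. In the first three, $I$ is a cocycle over a minimal action of $\Gamma$ on $X$. A set is called invariant if each $f\in\Gamma$ maps it into itself. For $O\subset X\times\HH$ and $U\subset X$, we write
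$$O_U:=\{v\in\HH:(x,v)\in O\mbox{ for some }x\in U\}.$$

\begin{lema}\label{ext}
Let $O\subset X\times\HH$ be nonempty and invariant.
\begin{enumerate}
\item[\rm(a)] If $\eps>0$ and $\diam O_U\leq\eps$ for some nonempty open set $U$, then each point of $X$ has an open neighborhood $V$ with $\diam O_V\leq4\eps$.
\item[\rm(b)] If such a set $U$ exists for every $\eps>0$, then $O$ lies in the graph of a continuous invariant section.
\end{enumerate}
In particular, if $I(f,x_0)v\to v$ as $fx_0\to x_0$, there is a continuous invariant section $\varphi$ with $\varphi(x_0)=v$.
\end{lema}

\begin{lema}\label{baire}
Suppose that $\Gamma$ is a countable group, $X$ is compact Hausdorff and $\HH$ is separable. If there is an invariant section with the Baire property, then there is a continuous one.
\end{lema}

\begin{lema}\label{return}
Let $M$ be a $\Gamma$-space, and let $\pi\colon M\to X$ be a continuous, closed, equivariant surjection with compact fibers. Let $\psi\colon M\to\HH$ be continuous, with $\psi(fm)=I(f,\pi m)\psi(m)$ for all $f,m$. Fix $x_0\in X$, and let $K$ be the compact set $\psi(\pi^{-1}(x_0))$. Then $I(f,x_0)K\to K$ in the Hausdorff distance as $fx_0\to x_0$.
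\end{lema}

\begin{lema}\label{seq}
Let $r\in\K$, and let $\mathcal F$ be a countable family of maps from finite powers of $\HH$ to $\HH$. There are a countable set $Q\ni o$, stable under $\mathcal F$, and a sequence $(g_n)$ in $G$ with bounded products, such that $g_nQ=Q$ for all $n$ and every $v\in\overline Q$ with $g_nv\to v$ is an anchor of $r$.
\end{lema}

\head{Proof of Theorem A.}
Condition (a) follows from (i) and implies (iii). Conditions (b) and (c) are (iv) and (v). \fin

\head{Proof of Theorem B.}
We check (ii) using an asymptotic center in the sense of Edelstein \cite{Ed}. Given $r\in\K$, set
$$\beta(v):=\inf_W\ \sup\{d(go,v): gr\in W\},\qquad R:=\inf_{\HH}\beta,$$
where $W$ runs over the neighborhoods of $r$. The function $\beta$ is finite by (\ref{coerc}), and it is $1$-Lipschitz. If $m$ is the midpoint of $u$ and $v$, the CAT(0) inequality gives
$$R^2\leq\beta(m)^2\leq\tfrac12\beta(u)^2+\tfrac12\beta(v)^2-\tfrac14d(u,v)^2 .$$
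Hence, for $\delta>0$, the nonempty closed set $\{\beta^2\leq R^2+\delta^2\}$ has diameter at most $2\delta$. By completeness, there is a point $c$ with $\beta(c)=R$.

Fix $\delta>0$, and choose an open set $W\ni r$ such that $d(go,c)^2\leq R^2+\delta^2$ whenever $gr\in W$. Suppose that $hr\in W$. Then $h^{-1}W$ is a neighborhood of $r$, and for $gr\in h^{-1}W$ we have
$$d(go,h^{-1}c)^2=d(hgo,c)^2\leq R^2+\delta^2 .$$
Thus $\beta(h^{-1}c)^2\leq R^2+\delta^2$, and so $d(hc,c)=d(c,h^{-1}c)\leq2\delta$. This shows that $c$ is an anchor of $r$. \fin

\head{Proof of Theorem C(1).}
Let $\HH=E$ be separable, and let $P$ be a projection of $E^{**}$ onto $E$ with $\|Id-2P\|=1$. By the Mazur--Ulam theorem, each isometry of $E$ has the form $v\mapsto Tv+b$ with $T$ linear. We extend it to $E^{**}$ by $\xi\mapsto T^{**}\xi+b$. This defines an action by isometries that are weak$^*$ homeomorphisms.

\medskip\noindent{\em Step 1: $P$ is equivariant, and it is Borel from the weak$^*$ topology to the norm topology.}
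Call $r\in\K$ symmetric about $v$ if $r(v+u)=r(v-u)$ for all $u\in E$. There is at most one such $v$. Indeed, two of them would make $r$ periodic, whereas $r(u)\geq\|u\|-r(0)$.

For $\xi\in E^{**}$, define $\tau_\xi\in\K$ by $\tau_\xi(u):=\|\xi-u\|$. The involution $Id-2P$ has norm one, so it is an isometry. It sends $\xi-P\xi-u$ to $\xi-P\xi+u$. Hence $\tau_\xi$ is symmetric about $P\xi$. For an isometry $g$ of $E$, the function $\tau_{g\xi}=\tau_\xi\circ g^{-1}$ is then symmetric about $gP\xi$. By uniqueness, $Pg\xi=gP\xi$.

The map $\xi\mapsto\tau_\xi$ is Borel, because $E$ is separable and each $\xi\mapsto\tau_\xi(u)$ is weak$^*$ lower semicontinuous. The set of pairs $(r,v)$ with $r$ symmetric about $v$ is closed in the Polish space $\K\times E$, and it projects injectively to $\K$. By the Lusin--Souslin theorem \cite[15.1, 15.2]{Ke}, it is the graph of a Borel map defined on a Borel subset of $\K$. The composition of these two Borel maps is $P$.

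\medskip\noindent{\em Step 2: a section over an extension.}
We verify (iii). Let $I$ be a bounded, locally constant cocycle over $\Omega$. Local constancy implies that $\Lambda$ acts by homeomorphisms on $\Omega\times(E^{**},w^*)$. A bounded orbit has compact closure there, so there is a compact minimal set $M$. Its projection $\pi\colon M\to\Omega$ is onto.

Regard $I$ as a cocycle over $M$. By Step 1, $(x,\xi)\mapsto P\xi$ is a Borel invariant section for it. Lemma \ref{baire} gives a norm-continuous invariant section $\psi\colon M\to E$. Fix $x_0\in\Omega$. By Lemma \ref{return}, there is a nonempty norm-compact $K\subset E$ such that $I(f,x_0)K\to K$ as $fx_0\to x_0$.

\medskip\noindent{\em Step 3: a section over $\Omega$.}
The closed convex hull $C$ of $K$ is compact. The affine isometries of $C$ onto itself form a compact group, and averaging an orbit against Haar measure gives a point $v\in C$ fixed by all of them. Suppose that $f_nx_0\to x_0$, and put $g_n:=I(f_n,x_0)$. Then $g_nC\to C$ in the Hausdorff distance. By the Arzel\`a--Ascoli theorem, each subsequence of $(g_n|_C)$ has a further subsequence that converges uniformly. The limit is an affine isometry of $C$ onto $C$, so it fixes $v$. Therefore $g_nv\to v$. Since $\Omega$ is metrizable, this means that $I(f,x_0)v\to v$ as $fx_0\to x_0$, and Lemma \ref{ext} applies. \fin

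\head{Proof of Theorem C(2).}
Suppose that a Banach space contains $c_0$. The translations by the images of the unit vectors of $c_0$ have bounded products, and they violate (iv). Hence (GH) fails.

Conversely, let $E$ be a Banach lattice not containing $c_0$, and let $r\in\K$. Apply Lemma \ref{seq} with $\mathcal F$ consisting of addition, the multiplications by rationals, and $\vee$. Then $E_0:=\overline Q$ is a separable closed sublattice, and each $g_n$ restricts to an isometry of $E_0$. A Banach lattice not containing $c_0$ is a projection band in its bidual \cite[Theorem 1.c.4]{LT}. The band projection $P\colon E_0^{**}\to E_0$ satisfies $|\xi-2P\xi|=|\xi|$, so $E_0$ is a u-summand. By part (1) and the implication (i) $\Rightarrow$ (iv), there is $v\in E_0$ with $g_nv\to v$. This point is an anchor of $r$, so $E$ satisfies (ii). \fin

\section{More applications: cohomological equations and Theorem D}\label{appl}

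When the fiber is a Banach space and $I(f,x)v=\Psi(f,x)v+\rho(f,x)$, the invariant sections are the solutions of
$$\varphi(fx)-\Psi(f,x)\varphi(x)=\rho(f,x).$$
For the spaces that have (GH) by Theorem C, this equation has a continuous solution as soon as $\rho(\cdot,x_0)$ is bounded for one point $x_0$. The linear part $\Psi(f,\cdot)$ need only be continuous for the strong operator topology. In the rest of this section, $\theta$ is a real number with $\theta/\pi$ irrational.

\begin{ejem}{\em
Let $G$ be the group of translations of a Banach space $E$, so that $\Psi=Id$. If $E$ does not contain $c_0$, every series in $E$ with bounded finite subsums converges \cite{BP}. The translations $g_n$ of Lemma \ref{seq} then tend to the identity, so $o$ is an anchor of every $r$. Thus $(E,G)$ has (GH) if and only if $E$ does not contain $c_0$, which is the phenomenon found by Kadets and Basit \cite{Ka,Ba}. By Theorem A, a separable Banach space has a translation-equivariant center map if and only if it does not contain $c_0$.

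If $J\colon c_0\to E$ is an isomorphic embedding, a variant of Amerio's classical example (see \cite{AP}) shows the failure over the rotation by $\theta$. Take integers $k_n\to\infty$ with $e^{ik_n\theta}\to1$. For $t\in\R/2\pi\Z$, put $s(t):=(\cos k_nt)_n$ and $\rho(t):=s(t+\theta)-s(t)$. The $n$-th coordinate of $\rho$ is bounded by $|e^{ik_n\theta}-1|$, so $\rho$ is a continuous map into $c_0$. Its Birkhoff sums have norm at most $2$. A solution of $\varphi(t+\theta)-\varphi(t)=J\rho(t)$ satisfies $\varphi(j\theta)-\varphi(0)=J(s(j\theta)-s(0))$. If $j\theta$ lies between $\pi/(2k_n)$ and $\pi/k_n$ modulo $2\pi$, then $\|s(j\theta)-s(0)\|\geq1$. Hence $\varphi$ is discontinuous at $0$.}
\end{ejem}

\begin{ejem}{\em
Theorem B gives an infinite-dimensional form of the matrix theorem of \cite{CNP}, by the same deduction. Let $\mathcal G$ be the group of invertible operators $a$ of a separable Hilbert space such that $a-Id$ is Hilbert--Schmidt, with the Hilbert--Schmidt topology. Its positive elements form a complete CAT(0) space with this same topology and with $d(Id,p)=\|\log p\|_2$, and $\mathcal G$ acts on it by the isometries $p\mapsto apa^*$ (see \cite{La}). Let $A$ be a continuous $\mathcal G$-valued cocycle over a minimal action, and assume that
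$$\sup_{f\in\Gamma}\big\|\log\big(A(f,x_0)A(f,x_0)^*\big)\big\|_2<\infty$$
for some $x_0$. Theorem B gives a continuous invariant section $\varphi$. The conjugated cocycle $\varphi(fx)^{-1/2}A(f,x)\varphi(x)^{1/2}$ then takes values in the orthogonal group.}
\end{ejem}

\head{Proof of Theorem D(1).}
Let $\HH$ be proper, with the Bruhat--Tits property, and let $r\in\K$. By (\ref{coerc}), the stabilizer of $r$ in the isometry group has a bounded orbit, so it fixes a point $v$. Suppose that $g_nr\to r$. By (\ref{coerc}) again, $(g_no)$ and $(g_n^{-1}o)$ are bounded. By properness, each subsequence has a further subsequence along which $g_n\to g$ and $g_n^{-1}\to g^{-1}$ pointwise, for some isometry $g$. Then $gr=r$, so $gv=v$. It follows that $g_nv\to v$. Since $\K$ is metrizable, $v$ is an anchor of $r$. The converse was noted in the Introduction. \fin

\head{Proof of Theorem D(2).}
Let $\ell^1=\ell^1(\Z,\R)$, with unit vectors $e_n$. Define a real-linear surjection $q\colon\ell^1\to\C$ by
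$$q(a):=\sum_{n\in\Z}a_ne^{in\theta},$$
and let $E:=\ker q$.

\medskip\noindent{\em Step 1: the linear isometries of $E$.}
The annihilator of $E$ consists of the sequences $(\operatorname{Re}\,ce^{in\theta})_n$ with $c\in\C$, and only the zero sequence among them is finitely supported. So the coordinate functionals are linearly independent on $E$, and the sets $Z_n:=\{a\in E:a_n=0\}$ are distinct hyperplanes of $E$. For $a,b\in E$, dominated convergence gives
\begin{equation}\label{kink}
\lim_{t\downarrow0}\frac{\|a+tb\|+\|a-tb\|-2\|a\|}{2t}=\sum_{n:\,a_n=0}|b_n| .
\end{equation}
Hence a linear isometry $T$ of $E$ preserves $\bigcup_nZ_n$. By Baire's theorem, a closed hyperplane contained in this union is one of the $Z_n$. Thus $T$ permutes the $Z_n$, and there are a permutation $\sigma$ of $\Z$ and scalars $c_n$ with $(Tb)_n=c_nb_{\sigma(n)}$ for all $b\in E$. Baire's theorem also provides $a\in Z_{\sigma(n)}$ lying in no other $Z_m$. Comparing (\ref{kink}) for $(a,b)$ and for $(Ta,Tb)$ gives $|c_n|=1$.

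So $T$ extends uniquely to a signed permutation $\widetilde T$ of $\ell^1$. Let $\overline T$ be the real-linear map of $\C$ defined by $\overline Tq=q\widetilde T$. It permutes the points $\pm e^{in\theta}$. These points are dense in the unit circle, so $\overline T$ is orthogonal. They are pairwise distinct, so $\overline T$ determines $T$. Therefore $T\mapsto\overline T$ is an injective homomorphism into $\mathrm O(2)$.

\medskip\noindent{\em Step 2: $E$ has the Bruhat--Tits property.}
Let $L$ be a group of isometries of $E$ with a bounded orbit. By Step 1 and the Mazur--Ulam theorem, its action extends to an affine isometric action on $\ell^1$. This action fixes some $a\in\ell^1$, by \cite{BGM} or by Theorem C. If $q(a)=0$, we are done. Otherwise, $\overline T$ fixes the nonzero vector $q(a)$ for every linear part $T$ of an element of $L$, so there are at most two linear parts. Since $L$ has a bounded orbit, it contains no nontrivial translation. Hence $L$ has at most two elements, and it fixes the barycenter of any of its orbits in $E$.

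\medskip\noindent{\em Step 3: $E$ fails {\rm(GH)}.}
Let $S$ be the shift $Se_n=e_{n+1}$, so that $qS=e^{i\theta}q$. Let $s\colon\C\to\ell^1$ be a real-linear right inverse of $q$. For $z$ in the unit circle, $n\in\Z$ and $a\in E$, put
$$I(n,z)a:=S^n\big(a+s(z)\big)-s(e^{in\theta}z)\in E .$$
This is a bounded cocycle of isometries of $E$ over the rotation by $\theta$. Suppose that $\varphi$ is a continuous invariant section. Then $\psi:=\varphi+s$ satisfies $\psi(e^{i\theta}z)=S\psi(z)$. The vectors $S^n\psi(1)$ therefore lie in a norm-compact set. They all have the same norm and tend to $0$ coordinatewise, so $\psi(1)=0$. This contradicts $q(\psi(1))=1$. \fin

\section{Proof of the Main Theorem}\label{proof}

By Lemma \ref{ext}, a continuous invariant section comes from a point $v$ such that $I(f,x_0)v\to v$ as $fx_0\to x_0$. We will find such a point by using anchors twice. The first anchor gives a section over an extension of $X$, and hence a compact set that returns close to itself. The second replaces this compact set by a point.

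We adjoin an identity to $\Gamma$, acting trivially on $X\times\HH$. This affects neither minimality nor boundedness.

\subsection{Invariant sets and continuous sections}

Lemma \ref{ext} is a version for invariant sets of the oscillation argument used in \cite{CNP} for Hilbert fibers. Lemma \ref{return} adapts the opening step of the first proof given there for proper fibers.

\head{Proof of Lemma \ref{ext}.}
The projection of $O$ to $X$ is dense, so $O_U\neq\emptyset$ for every nonempty open set $U$.

(a) Fix $w\in O_U$. Given $x\in X$, choose $h\in\Gamma$ with $hx\in U$, and put $u:=I(h,x)^{-1}w$. There is an open set $V\ni x$ such that $hy\in U$ and $d(I(h,y)u,w)\leq\eps$ for all $y\in V$. If $(y,v)\in O$ and $y\in V$, then $I(h,y)v\in O_U$. Hence
$$d(v,u)=d\big(I(h,y)v,I(h,y)u\big)\leq d\big(I(h,y)v,w\big)+d\big(w,I(h,y)u\big)\leq2\eps .$$

(b) By (a), the sets $O_V$, with $V$ an open neighborhood of $x$, form a Cauchy filter base. Let $\varphi(x)$ be its limit. We have $\varphi(V)\subset\overline{O_V}$ for every open $V$, so $\varphi$ is continuous. If $(x,v)\in O$, then $v$ lies in every member of the filter base, so $v=\varphi(x)$. The identity $\varphi(fx)=I(f,x)\varphi(x)$ thus holds on the projection of $O$, and by continuity it holds on $X$.

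For the last assertion, apply (b) to the orbit of $(x_0,v)$. \fin

\head{Proof of Lemma \ref{baire}.}
A map with the Baire property into a second countable space has a continuous restriction to some comeager set $X_0$ \cite[8.38]{Ke}. Intersecting the countably many translates of $X_0$, we may assume that it is invariant. It is nonempty by Baire's theorem. The graph of the section over $X_0$ satisfies the hypothesis of Lemma \ref{ext}(b). \fin

\head{Proof of Lemma \ref{return}.}
Fix $\eps>0$. Among the subsets of $K$ whose points are at mutual distances $>\eps$, choose one, $F$, of largest cardinality. This is possible, and $F$ is finite, because $K$ is compact. Choose $0<\delta<\eps$ such that the mutual distances in $F$ exceed $\eps+2\delta$.

The set $\{m\in M:d(\psi(m),K)\geq\delta\}$ is closed, so its image under $\pi$ is closed. The complement $U$ of this image contains $x_0$. Let $fx_0\in U$ and $g:=I(f,x_0)$. Since $gK\subset\psi(\pi^{-1}(fx_0))$, each point of $gK$ is within $\delta$ of $K$.

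Now move each point of $gF$ by less than $\delta$ to a point of $K$. The resulting set $F'\subset K$ has the same cardinality as $F$ and has mutual distances $>\eps$. By maximality, each point of $K$ is within $\eps$ of $F'$, hence within $2\eps$ of $gK$. So the Hausdorff distance between $gK$ and $K$ is at most $2\eps$. \fin

\subsection{The case of arbitrary fibers}

\noindent{\bf (ii) implies (i).}
Let $I$ be a bounded cocycle, with $(x_0,v_0)$ as in the definition of boundedness. Let $\Gamma$ act on $X\times\K$ by $f(x,r):=(fx,I(f,x)r)$. Each $f$ is continuous. Indeed, given $(x,r)$ and $v\in\HH$, put $w:=I(f,x)^{-1}v$. Then
$$\big|s\big(I(f,y)^{-1}v\big)-r(w)\big|\leq d\big(v,I(f,y)w\big)+|s(w)-r(w)|,$$
and the right side tends to $0$ as $(y,s)\to(x,r)$.

Let $M_0$ be the closure of the orbit of $(x_0,r_{\{v_0\}})$, and let $\pi$ be the projection to $X$. Apply Lemma \ref{ext}(a) to the orbit of $(x_0,v_0)$. It shows that $X$ is covered by open sets $V$ such that $M_0\cap\pi^{-1}(V)\subset V\times\K_C$ for some $C=C(V)$. Since $\K_C$ is compact, the map $\pi\colon M_0\to X$ is closed and has compact fibers. By minimality, every nonempty closed invariant subset of $M_0$ projects onto $X$. In particular it meets the compact fiber over $x_0$, so a chain of such subsets has nonempty intersection. Zorn's lemma gives a minimal one, $M$.

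The action on $M$ is minimal, and $(f,m)\mapsto I(f,\pi m)$ is a cocycle over it. Pick $m_0=(x_0,r_0)\in M$ and an anchor $w_0$ of $r_0$. As $fm_0\to m_0$, we have $I(f,x_0)r_0\to r_0$, and hence $I(f,x_0)w_0\to w_0$. By Lemma \ref{ext}, there is a continuous invariant section $\psi\colon M\to\HH$.

Lemma \ref{return} now gives a nonempty compact set $K$ with $I(f,x_0)K\to K$ as $fx_0\to x_0$. The difference $|r_B-r_{B'}|$ is bounded by the Hausdorff distance between $B$ and $B'$. Therefore $I(f,x_0)r_K\to r_K$ as $fx_0\to x_0$. If $v$ is an anchor of $r_K$, it follows that $I(f,x_0)v\to v$ as $fx_0\to x_0$. A second application of Lemma \ref{ext} gives a continuous invariant section over $X$. \fin

\head{(i) implies (ii).}
Given $r\in\K$, let $\Gamma:=G$ act on the orbit $X:=Gr\subset\K$, and put $I(g,s):=g$. The action is transitive, hence minimal. By (\ref{coerc}), the cocycle is bounded: take $(x_0,v_0)=(r,o)$ and $U=\{s\in X:s(o)<r(o)+1\}$. A continuous invariant section satisfies $\varphi(gr)=g\varphi(r)$. Its continuity at $r$ says that $\varphi(r)$ is an anchor of $r$. \fin

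Condition (iii) is a special case of (i).

\head{(iii) implies (iv).}
Let $(g_n)$ have bounded products. For $x\in\Omega$, with coordinates in $\{0,1\}$, put $p_n(x):=g_1^{x_1}g_2^{x_2}\cdots g_n^{x_n}$. If $f\in\Lambda$ is supported in $\{1,\dots,n\}$, define
$$I(f,x):=p_n(f+x)\,p_n(x)^{-1}.$$
This does not depend on $n$, since $f+x$ and $x$ agree beyond the support of $f$ and the corresponding factors cancel. It follows that $I$ is a locally constant cocycle. It is bounded because $I(f,0)=p_n(f)$. Let $\varphi$ be a continuous invariant section, and let $f_n\in\Lambda$ have support $\{n\}$. Then $f_n\to0$ in $\Omega$, so
$$g_n\varphi(0)=I(f_n,0)\varphi(0)=\varphi(f_n)\longrightarrow\varphi(0).$$
Thus (iv) holds with $v=\varphi(0)$. \fin

\subsection{The case of separable fibers}

\subsubsection{From sequences to anchors}

We first prove Lemma \ref{seq}, which does not assume separability. The induction is the usual one that finds an IP-set among the return times of a recurrent point \cite[Chapter 2]{Fu}. An additive form of it appears in the arguments of Kadets and Basit.

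\head{Proof of Lemma \ref{seq}.}
Define
$$D(v):=\inf_W\ \sup\{d(gv,v):gr\in W\},$$
where $W$ runs over the neighborhoods of $r$. This function is finite by (\ref{coerc}), it is $2$-Lipschitz, and its zeros are the anchors of $r$. Let $W_0:=\{s\in\K:s(o)<r(o)+1\}$. Fix a sequence $(a_n,b_n)$ in $\N^2$, with $a_n\leq n$, that takes every value infinitely often.

We construct $g_n$ and enumerated countable sets $Q_1\subset Q_2\subset\cdots$ by induction. Let $\Pi_n$ be the finite set of products $g_{i_1}\cdots g_{i_k}$ with $i_1<\dots<i_k<n$, the identity included. We will ensure that
\begin{equation}\label{ip}
pr\in W_0\qquad\mbox{for all }p\in\Pi_n .
\end{equation}
This holds for $n=1$. Suppose that $g_1,\dots,g_{n-1}$ have been chosen. Let $Q_n$ be the smallest set that contains $o$ and is stable under $\mathcal F$ and under $g_1^{\pm1},\dots,g_{n-1}^{\pm1}$. Enumerate it, allowing repetitions, and let $u_n$ be the $b_n$-th element of $Q_{a_n}$. By (\ref{ip}), the set $W:=\bigcap_{p\in\Pi_n}p^{-1}W_0$ is a neighborhood of $r$. So there is $g_n\in G$ with
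$$g_nr\in W\qquad\mbox{and}\qquad d(g_nu_n,u_n)\geq D(u_n)/2 .$$
The first condition gives (\ref{ip}) for $n+1$.

By (\ref{ip}) and (\ref{coerc}), every ordered product moves $o$ by at most $2r(o)+1$. The set $Q:=\bigcup_nQ_n$ is stable under $\mathcal F$ and under all the $g_n^{\pm1}$. Each of its points equals $u_n$ for infinitely many $n$. Hence
$$\limsup_n d(g_nv,v)\geq D(v)/2$$
for all $v\in Q$. Both sides are Lipschitz in $v$, so the inequality holds on $\overline Q$. In particular, if $v\in\overline Q$ and $g_nv\to v$, then $D(v)=0$. \fin

From now on, $\HH$ is separable.

\head{(iv) implies (ii).}
Given $r\in\K$, apply Lemma \ref{seq} to the family of constant maps with values in a countable dense set. Then $\overline Q=\HH$, and the point provided by (iv) is an anchor of $r$. \fin

\subsubsection{Center maps}

It remains to compare (v) with the other conditions. Here ``measurable'' refers to the $\sigma$-algebra generated by the analytic sets. We use three facts about Polish spaces. Measurable sets have the Baire property \cite[21.6]{Ke}. The preimage of a measurable set under a Borel map is measurable. Finally, a Borel subset of a product $Y\times Z$ contains the graph of a measurable map defined on its projection to $Y$; this is the Jankov--von Neumann theorem \cite[18.1]{Ke}.

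\head{(v) implies (iii).}
Let $I$ be as in (iii). Since $\Omega$ is compact, there are $x_0$, $v_0$ and $C$ with $d(I(f,x_0)v_0,v_0)\leq C$ for all $f\in\Lambda$. Writing the law of $\Lambda$ multiplicatively, we see that $I(f,hx_0)=I(fh,x_0)I(h,x_0)^{-1}$ moves $v_0$ by at most $2C$. By density, so does every $I(f,x)$. Hence the sets
$$B_x:=\{I(f,x)^{-1}v_0:f\in\Lambda\}$$
are bounded. The identity $I(f,hx)^{-1}=I(h,x)I(fh,x)^{-1}$ gives $B_{hx}=I(h,x)B_x$. Thus $x\mapsto\ctr(B_x)$ is an invariant section. It is measurable, because $x\mapsto(I(f,x)^{-1}v_0)_{f\in\Lambda}$ is continuous. Lemma \ref{baire} gives a continuous invariant section. \fin

\head{(ii) implies (v).}
It suffices to construct a measurable $G$-equivariant map $c\colon\K\to\HH$. Indeed, we can then put $\ctr(B):=c(r_B)$, since the map sending a bounded sequence $(v_n)$ to $\sup_nd(\cdot,v_n)\in\K$ is Borel.

We use the standard partition of $\K$ according to orbit closures. Let $(W_n)$ be a countable base of $\K$. Define a $G$-invariant Borel map $\kappa\colon\K\to\{0,1\}^\N$ by setting $\kappa(r)_n=1$ exactly when $Gr$ meets $W_n$. The action of $G$ on each nonempty fiber $Y_t:=\kappa^{-1}(t)$ is minimal: if $r,s\in Y_t$ and $s\in W_n$, then $Gr$ meets $W_n$.

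Define $\Phi\colon\K^2\times\HH^2\to[0,\infty]$ by
$$\Phi(r,s,v,u):=\inf_{n:\,r\in W_n}\ \sup_{g\in G}\ \mathbf 1_{W_n}(gs)\,d(gv,u).$$
For each $n$, the supremum is lower semicontinuous in $(s,v,u)$. So $\Phi$ is Borel. Moreover, $v$ is an anchor of $s$ if and only if $\Phi(s,s,v,v)=0$. The set
$$\{(t,s,v):\kappa(s)=t,\ v\mbox{ is an anchor of }s\}$$
is therefore Borel, and by (ii) it projects onto $\kappa(\K)$. The Jankov--von Neumann theorem gives a measurable map $t\mapsto(s_t,v_t)$ on $\kappa(\K)$ such that $s_t\in Y_t$ and $v_t$ is an anchor of $s_t$.

Apply Lemma \ref{ext} to the cocycle $(g,s)\mapsto g$ over $Y_t$. It gives a continuous equivariant map $\varphi_t\colon Y_t\to\HH$ with $\varphi_t(s_t)=v_t$. Put $c(r):=\varphi_{\kappa(r)}(r)$. This map is equivariant. Since $\varphi_t$ is continuous, $Gs_t$ is dense in $Y_t$ and $\varphi_t(gs_t)=gv_t$, we have
$$d\big(c(r),u\big)=\Phi\big(r,s_{\kappa(r)},v_{\kappa(r)},u\big)\qquad\mbox{for all }u\in\HH .$$
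The right side is measurable in $r$. As $\HH$ is separable, $c$ is measurable. This completes the proof of the Main Theorem. \fin

\appendix
\section{Appendix. Limits of the test conditions}

For an arbitrary pair $(\HH,G)$, property (GH) implies its restriction to compact bases, which implies (iii). The next two examples show that neither implication can be reversed without separability. In particular, if one considers only compact bases and the fiber is not separable, the existence of anchors is sufficient but not necessary. We do not give a characterization for that case.

\begin{ejem}{\em
Let $\HH$ be the set of countably supported functions from an uncountable set to $[0,1]$, with the uniform distance. Let $G$ be generated by the maps that apply $t\mapsto1-t$ in a single coordinate. Every countable subgroup of $G$ fixes a point. A cocycle as in (iii) takes countably many values, so it has a constant invariant section. However, $\HH$ is bounded and $G$ fixes no point. Thus (iii) holds, while (GH) fails over a one-point base.}
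\end{ejem}

\begin{ejem}{\em
Let $\Delta$ be the set of discontinuous linear functionals on $\ell^2$. Give $(\R/\Z)\times\Delta$ the usual metric on each circle, with distance $1$ between points of different circles. Let $\HH:=\ell^2\times((\R/\Z)\times\Delta)$, with the sum of the two metrics. The additive group $G:=\ell^2$ acts by the isometries
$$g(v,t,\lambda):=(v+g,\,t+\lambda(g),\,\lambda).$$

Consider a bounded cocycle with values in $G$ over a compact minimal base $X$. By Theorem B, applied to the first factor, it has the form $\varphi(fx)-\varphi(x)$ with $\varphi\colon X\to\ell^2$ continuous. The linear span of $\varphi(X)$ is $\sigma$-compact, so by Baire's theorem it is either finite-dimensional or not closed. In both cases some $\lambda\in\Delta$ vanishes on it. Then $x\mapsto(\varphi(x),0,\lambda)$ is a continuous invariant section.

On the other hand, let $G$ act on $X=\ell^2$ by translations, and put $I(g,x):=g$. This cocycle is bounded in our sense, with $U$ the open unit ball. Its invariant sections are the maps $x\mapsto(v+x,t+\lambda(x),\lambda)$. None of them is continuous, because $\lambda$ takes the value $1/2$ at arbitrarily small vectors.}
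\end{ejem}

The last example explains why the test group $\Lambda$ is not finitely generated.

\begin{ejem}{\em
Let $G:=\Lambda$ act by translation on the set $\HH$ of probability vectors in $\ell^1(\Lambda)$. This space is complete, separable and bounded, and $G$ has no fixed point, so (GH) fails. Distinct elements of $G$ send a Dirac mass to points at distance $2$, so every cocycle is locally constant. If $\Gamma$ is finitely generated and $X$ is compact, a cocycle therefore takes its values in a finitely generated subgroup of $\Lambda$. Such a subgroup is finite, and the uniform measure on it is a constant invariant section.}
\end{ejem}

\end{document}
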